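\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{eg}{Example}

\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\eu}{\chi_{\mathrm{top}}}

\title[Dubrovin's conjecture beyond Fano threefolds]{On Dubrovin's conjecture for smooth Mori fibre spaces and for threefolds with $b_2\leq2$}
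\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubrovin's conjecture predicts that quantum cohomology is generically semisimple exactly when the derived category has a full exceptional collection. We prove it for every smooth projective threefold with $b_2\leq2$. We also prove it for every threefold obtained by blow-ups and flops from a smooth Mori fibre space whose base is a point, a curve, or a rational surface with big anticanonical class. Over an arbitrary base we prove that semisimplicity implies the existence of a full exceptional collection. In all these cases semisimplicity holds if and only if the threefold is rational and $b_3=0$.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{threefold} is here a smooth connected complex projective variety of dimension three, unless singularities are mentioned. A \emph{smooth Mori fibre space} is a contraction $Y\to B$ of a $K$-negative extremal ray of a threefold, with $\dim B<3$. By \cite{Mo} it is a Fano threefold with $b_2=1$, a del Pezzo fibration over a curve, or a standard conic bundle over a smooth surface. We say that $X$ \emph{reduces to} $Y$ if $X$ is obtained from $Y$ by a finite sequence of flops and of blow-ups of points and smooth curves.

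We compare three properties of a threefold $X$:
\begin{itemize}
\item[(S)] the even big quantum cohomology of $X$ is generically semisimple;
\item[(E)] the bounded derived category $\Dd(X)$ has a full exceptional collection;
\item[(R)] $X$ is rational and $b_3(X)=0$.
\end{itemize}

\begin{conj}[Dubrovin \cite{Du}, 4.2.2 (1), without the Fano hypothesis as in \cite{Ba}]
Properties \textup{(S)} and \textup{(E)} are equivalent.
\end{conj}

Ciolli \cite{Ci} proved this for 36 families of Fano threefolds. Later general theorems settle the other Fano threefolds (see Section~\ref{sec:existing}). Our results go outside the Fano class.

\begin{thm}\label{thm:mfs}
Let $X$ be a threefold which reduces to a smooth Mori fibre space $Y\to B$.
\begin{itemize}
\item[(a)] Properties \textup{(S)} and \textup{(R)} are equivalent, and they imply \textup{(E)}.
\item[(b)] Suppose that $\dim B\leq1$, or that $B$ is a rational surface with $-K_B$ big. Then each of \textup{(S)}, \textup{(E)}, \textup{(R)} is equivalent to $b_1(X)=b_3(X)=0$.
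\end{itemize}
\end{thm}

Every rational surface with $b_2\leq9$ satisfies the hypothesis in (b). For small Picard number no hypothesis is needed.

\begin{thm}\label{thm:b2}
For every threefold with $b_2\leq2$, properties \textup{(S)}, \textup{(E)} and \textup{(R)} are equivalent.
\end{thm}

In particular, Orlov's conjecture that (E) implies rationality holds for these threefolds.

\begin{coro}
Dubrovin's conjecture holds for the following threefolds, and for all those obtained from them by blow-ups and flops:
\begin{itemize}
\item[(i)] threefolds of Fano type which reduce to a smooth Mori fibre space;
\item[(ii)] all Fano threefolds;
\item[(iii)] weak Fano threefolds with $K^2\cdot D\geq3$ for every prime divisor $D$.
\end{itemize}
\end{coro}

We do not reach the conjecture for all threefolds. We leave open the implication (E)$\Rightarrow$(S) over the surfaces excluded in Theorem~\ref{thm:mfs}(b), where Betti numbers no longer decide semisimplicity (see the example in Section~\ref{sec:euler}). Nor do we treat threefolds with $b_2\geq3$ which reduce to no smooth Mori fibre space.

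\section{Quantum Cohomology}\label{sec:qh}

Let $X$ be a smooth projective variety. Choose a basis $T_i$ of $H^{\mathrm{ev}}(X,\CC)$, with $T_i\in H^{2|T_i|}$. Put $\tau=\sum_{|T_i|\neq1}t_iT_i$; the divisor variables are absorbed in the Novikov monomials $Q^\beta$. Curve classes are taken modulo torsion. The big quantum product is given by
$$(a*b,c)=\sum_{\beta,n}\frac{Q^\beta}{n!}\,I_\beta(a,b,c,\underbrace{\tau,\dots,\tau}_n).$$
Its structure constants generate a domain. Over any algebraically closed field containing this domain we get a commutative algebra $\QH(X)$. It is a product of local algebras, which we call \emph{blocks}. Their dimensions do not depend on the field, and (S) says that they all equal $1$.

Let $\partial_{T_i}=\partial/\partial t_i$ if $|T_i|\neq1$, and let $\partial_DQ^\beta=(D\cdot\beta)Q^\beta$ for a divisor $D$. We define $\partial_v$ by linearity for any $v$ with coefficients in the ground ring. The Euler field is $\Ee=c_1(X)+\sum(1-|T_i|)t_iT_i$. The following fact is standard.

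\begin{lemma}\label{lem:char}
Every character $\chi$ of $\QH(X)$ satisfies $\partial_v\chi(\Ee)=\chi(v)$.
\end{lemma}

\begin{proof}
Put $\mu(T_i)=|T_i|T_i$. The grading axiom gives $\partial_v(\Ee*)=(v*)+[v*,\mu]$. Let $\Pi$ be the projector on the block of $\chi$. The operator $\partial_v\Pi$ is off-diagonal with respect to $\Pi$, while $\Ee*$ and $v*$ commute with $\Pi$. Hence $\partial_v\tr(\Pi\,\Ee*)=\tr(\Pi\,v*)$. Divide by the dimension of the block.
\end{proof}

We use some known necessary conditions. Property (S) implies that $X$ has no odd cohomology \cite{HMT}. It also implies that $X$ is rationally connected, an observation of Galkin proved in \cite[Proposition 2.2]{LZZ}. Property (E) implies $h^{p,q}=0$ for $p\neq q$, by additivity of Hochschild homology. For the same reason a full exceptional collection has length $\sum_qh^{q,q}$.

\section{Existing results}\label{sec:existing}

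Ciolli \cite{Ci} showed that all Fano threefolds with $b_3=0$ satisfy (E). For $b_2=1$ these are the rational varieties $\PP^3$, $Q^3$, $V_5$, $V_{22}$, whose collections are due to Beilinson, Kapranov, Orlov and Kuznetsov. Fano threefolds with $b_3>0$ fail (S) by \cite{HMT}. Iritani's blow-up theorem \cite{Ir}, which extends \cite{Ba}, gives (S) for those with $b_3=0$. So the Fano case of the Corollary is known.

Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} used the blow-up theorem to construct birational invariants, and Lemma~\ref{lem:blocks} is a simple instance of their method. Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} proved by quantum cohomology that a standard conic bundle over a rational surface with $|2K_S+\Delta|\neq\emptyset$ is irrational. Proposition~\ref{prop:block} is the statement of this kind that we need. We include a proof but claim no priority for it.

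On the categorical side, Bernardara and Bolognesi \cite{BB} treated rational conic bundles over minimal rational surfaces. Kuznetsov \cite{Ku2} and Xie \cite{Xi} treated del Pezzo fibrations of degree $6$ and $5$ with Du Val fibres. We need non-minimal bases and non-normal fibres. For these we use two known constructions: Sarkisov's link over the blow-up of the base \cite{Sar}, and projection from a section, as in \cite{Fu}.

Finally, Lin, Zhang and Zhang \cite[Proposition B.5]{LZZ} proved that a threefold with (E) and $b_2\leq2$ is rationally connected. They obtain rationality when the collection consists of line bundles. Rationality for $b_2=1$ is due to Galkin, Katzarkov, Mellit and Shinder (see \cite{LZZ}).

\section{Blow-ups and flops of a threefold}

\begin{lemma}\label{lem:blocks}
The number of blocks of dimension $\geq3$ is a birational invariant of threefolds. Moreover \textup{(R)} implies \textup{(S)}.
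\end{lemma}

\begin{proof}
Let $Z\subset X$ be smooth of codimension $r$. By \cite[Theorem 1.1, Corollary 1.2]{Ir}, the big quantum algebra of the blow-up is the product of that of $X$ and $r-1$ copies of that of $Z$. This holds after extending the Novikov rings and making an invertible formal change of variables which respects parity. When $Z$ is a point or a curve, the extensions are injective. So blowing up a point or a rational curve adds two blocks of dimension $1$, and blowing up a curve of positive genus adds one block of dimension $2$. Weak factorization \cite{AKMW} gives the first claim.

For a rational threefold, let $j$ be the number of indecomposable factors of the principally polarized intermediate Jacobian. By \cite{CG}, $j$ grows by one under the blow-up of a curve of positive genus, and the other blow-ups do not change it. Since $\PP^3$ satisfies (S), a rational threefold has $j$ blocks of dimension $2$ and no larger ones. If $b_3=0$, then $j=0$.
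\end{proof}

Property (E) is preserved by blow-ups of points and rational curves \cite{Or}. Flops induce derived equivalences \cite{Br}, so they preserve (E) and $b_3$. We need to follow two line bundles through a flop.

\begin{lemma}[after \cite{VdB}]\label{lem:flop}
Let $W\to\overline W$ be a flopping contraction of a threefold over a base $B$. Suppose that its non-trivial scheme-theoretic fibres are smooth rational curves on which a divisor $E$ has degree $1$. Let $W^+$ be the flop and $E^+$ the transform of $E$. Then there is a $B$-linear equivalence $\Dd(W)\cong\Dd(W^+)$ sending $\Oo$ to $\Oo$ and $\Oo(E)$ to $\Oo(E^+)$.
\end{lemma}

\begin{proof}
The bundles $\Oo$ and $\Oo(\pm E)$ have no $H^1$ on the fibres, and $\Oo\oplus\Oo(E)$ generates over $\overline W$. So it is a relative tilting bundle \cite[\S3.2]{VdB}. Analytically locally, $W^+$ is the pull-back of $W$ by an involution of $\overline W$ which acts as $-1$ on divisor classes \cite{Ko}. Hence $\Oo\oplus\Oo(-E^+)$ is tilting, and so is its twist $\Oo\oplus\Oo(E^+)$. The direct images of the two endomorphism algebras are reflexive and agree in codimension one, so they coincide. Both categories are equivalent to the derived category of this sheaf of algebras, with the summands matched as stated.
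\end{proof}

For a variety over $\PP^1$, let $\Bb$ denote the pull-back of $\Dd(\PP^1)$. Orthogonals are written so that $\Dd=\langle\Tt^\perp,\Tt\rangle$.

\begin{lemma}\label{lem:mut}
Let $P\to\PP^1$ be a $\PP^2$-bundle or a quadric surface bundle with smooth total space, and let $h$ be a relative hyperplane class. Let $W$ be the blow-up of $P$ along a smooth curve $Z$, possibly empty, and put $L=-K_W-h$. If $b_3(W)=0$, then $\Dd(W)$ and $\langle\Bb,\Bb(L)\rangle^\perp$ have full exceptional collections.
\end{lemma}

\begin{proof}
By \cite{Or} and \cite[Theorem 4.2, \S3.5]{Ku1}, followed by one mutation, we have $\Dd(P)=\langle\Bb(-h),\Kk,\Bb\rangle$, where $\Kk$ is the derived category of a smooth curve. For quadrics this curve is the discriminant double cover, on which the Clifford algebra splits by Tsen's theorem. Apply the blow-up formula, move the first component to the right end by Serre duality, and mutate:
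$$\Dd(W)=\langle\Bb(-h),\Kk,\Bb,\Dd(Z)\rangle=\langle\Kk,\Bb,\Dd(Z),\Bb(L)\rangle=\langle\Kk,\Kk',\Bb,\Bb(L)\rangle.$$
Here $\Kk'\cong\Dd(Z)$. Since $W$ has no odd cohomology, Hochschild homology shows that all components of both curves are rational.
\end{proof}

\section{Getting information from the Euler field}\label{sec:euler}

Let $\pi:Y\to S$ be a standard conic bundle over a rational surface, with discriminant $\Delta$. We recall some facts from \cite{Sar} and \cite[\S3]{Pr}.

The curve $\Delta$ is nodal. In analytic coordinates $x,y$ at a smooth point, respectively a node, of $\Delta$, the equation of $Y$ is
\begin{equation}\label{eq:local}
uv=xw^2,\qquad\text{respectively}\qquad w^2=xu^2+yv^2.
\end{equation}
The normalization of each component of $\Delta$ carries a non-split double cover, branched exactly over the nodes. These covers are the residues of the Brauer class $\alpha$ of the generic fibre, and they determine $\alpha$. Conversely, every nodal curve on $S$ with such covers comes from a standard conic bundle. One has $\pi_*(K_{Y/S}^2)=-\Delta$ and
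\begin{equation}\label{eq:b3}
b_3(Y)=(K_S+\Delta)\cdot\Delta,\qquad (K_S+\Delta)\cdot\Gamma\geq0\ \text{ for each component $\Gamma$ of $\Delta$}.
\end{equation}
The inequality is the Hurwitz formula for the cover.

\begin{lemma}\label{lem:base}
There are contractions of $(-1)$-curves $S=S_0\to\dots\to S_r$ and standard conic bundles $Y_i\to S_i$, all with the same generic fibre and the same $b_3$ as $Y$, such that the last one is of one of these types:
\begin{itemize}
\item[(N)] $2K+\Delta$ is nef;
\item[(P)] the base is $\PP^2$;
\item[(F)] the base is $\FF_n$, and $\Delta\cdot f\leq3$ for a ruling $f$.
\end{itemize}
If $b_3(Y)=0$ and $-K_S$ is big, then \textup{(N)} does not occur.
\end{lemma}

\begin{proof}
Suppose that $2K+\Delta$ is not nef. The cone theorem for $(S,\frac12\Delta)$ gives an extremal curve $\Gamma$ on which it is negative. Either $\Delta\cdot\Gamma\geq0$ or $(K+\Delta)\cdot\Gamma\geq0$, so $K\cdot\Gamma<0$. Thus we are in case (P) or (F), or $\Gamma$ is a $(-1)$-curve with $\Delta\cdot\Gamma\leq1$.

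In the last case contract $\Gamma$ to a point $p\in S'$, and let $\Delta'$ be the image of $\Delta$. If $\Gamma\not\subset\Delta$, then $p$ lies off $\Delta'$ or is a smooth point of it. If $\Gamma\subset\Delta$, then \eqref{eq:b3} gives $(\Delta-\Gamma)\cdot\Gamma=2$. So $p$ is a node, and the covers are branched over it. Hence $\alpha$ comes from a standard conic bundle over $S'$. The divisor $K+\Delta$ is the pull-back of $K'+\Delta'$ unless $\Gamma$ is disjoint from $\Delta$, so $b_3$ is unchanged. Now repeat.

Suppose that we end in (N) with $b_3=0$. Then $K+\Delta$ is nef, by \eqref{eq:b3} and the identity $2(K+\Delta)=(2K+\Delta)+\Delta$. Also $-K\cdot(K+\Delta)=-(K+\Delta)^2\leq0$. If $-K_S$ is big, so is $-K$ on $S_r$, and therefore $K+\Delta\equiv0$. Then $K$ is nef, which is absurd.
\end{proof}

\begin{prop}[compare \cite{CKPZ}]\label{prop:block}
If $2K_S+\Delta$ is nef, then $\QH(Y)$ has a block of dimension $b_2(S)+2\geq3$.
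\end{prop}

\begin{proof}
We omit $\pi^*$ and put $\xi=-K_{Y/S}$, so that $H^{\mathrm{ev}}(Y)=H^*(S)\oplus\xi H^*(S)$. As $S$ is rational, $\Delta\neq0$. Let $\ell$ be a component of a singular fibre, and put $q=Q^\ell$. Let $p$ be the point class of $S$, and let $\gamma_a$ be a homogeneous basis of $H^2(S)\oplus H^4(S)$. Write $\tau=t_0+sp+\sum t_a\xi\gamma_a$.

The \emph{weight} of $Q^\beta$ is the degree of $\pi_*\beta$ for a fixed polarization of $S$. Let $R$ be the completion of $\CC[Q^\beta,q^{-1}][t_0,s,t_a]$, with $\beta$ effective, along the ideal generated by $t_0,s,t_a$ and the monomials of positive weight. Let $J\subset R$ be the ideal generated by the $t_a$. The ring $R$ is a domain. It contains the structure constants, because $\pi_*\beta$ and the insertions determine $\beta$ by the grading axiom.

\emph{Step 1: splitting the algebra.} A connected curve of weight zero lies in a fibre. So the weight zero part of the product is $H^*(S)$-linear and independent of $s$. Modulo $J$ it is given by
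$$\xi*\xi=\xi^2+q\Delta+4q^2.$$
Indeed, the curves of class $\ell$ are generically unobstructed and sweep out $\pi^{-1}(\Delta)$, and one free curve of class $2\ell$ passes through a general point. Since $\pi_*\xi=2$ and $\pi_*\xi^2=-\Delta$, we have $\xi^2+\frac12\xi\Delta\in H^4(S)$. The quadratic relation therefore factors over $H^*(S)[q^{\pm1}]$, with roots
$$\xi_+=2q-\kappa q^{-1}p,\qquad \xi_-=-2q-\tfrac12\Delta+\kappa q^{-1}p$$
for some constant $\kappa$. The idempotents $\pm(\xi-\xi_\mp)/(\xi_+-\xi_-)$ lift uniquely to idempotents $e_\pm$ over $R$. Each has rank $b_2(S)+2$. We shall show that $e_-$ defines a single block.

Modulo $J$, the part of each weight of a structure constant is a polynomial in $s$. The reason is that curves of a fixed class on $S$ pass through only boundedly many general points. The series with this property form a subring of $R/J$ which is complete for the weight. The idempotents already lift there, so $e_\pm$ have the same property.

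\emph{Step 2: differential equations.} Let $\chi$ run over the characters with $\chi(e_-)=1$, each repeated according to the dimension of its block. Let $\bar u$ be the mean of the $\chi(\Ee)$. For $k\geq1$ put
$$P_k=\sum_\chi\big(\chi(\Ee)-\bar u\big)^k=\tr\big(e_-*(\Ee-\bar u)^{*k}*\big)\in R.$$
By Lemma~\ref{lem:char}, $\partial_1P_k=0$ and $\partial_\Ee P_k=kP_k$, and $\partial_vP_k=0$ for every multiple $v$ of $e_+$.

Suppose that $P_k\neq0$, and let $P$ be its part of lowest weight. Then $\partial_1P=0$ and $\partial_\Ee P=kP$. Moreover, for each $\gamma\in H^*(S)$, the series $P$ is killed by some $\partial_v$ with $v\equiv(\xi-\xi_-)\gamma$ modulo $J$.

\emph{Step 3: vanishing.} Suppose that $P\in J^r\setminus J^{r+1}$ with $r\geq1$. Taking $\gamma=\gamma_a$ gives $\partial P/\partial t_a\in J^r$ for all $a$, which is impossible. So $P\not\equiv0$ modulo $J$.

Now take $\gamma=1$, and use $\Ee\equiv t_0-K_S+\xi-sp$. Modulo $J$ we get
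$$kP=-\partial_{K_S+\Delta/2}P+(\kappa q^{-1}-s)\frac{\partial P}{\partial s}.$$
By Step 1, $P$ modulo $J$ is a polynomial in $s$. Choose a monomial $Q^\beta s^j$ of it with $j$ maximal. Its coefficient gives
$$k=-(K_S+\tfrac12\Delta)\cdot\pi_*\beta-j\leq0,$$
a contradiction.

Thus all $P_k$ vanish, and $\chi(\Ee)=\bar u$ for every $\chi$. By Lemma~\ref{lem:char}, $\chi(v)=\partial_v\bar u$. So there is only one such character.
\end{proof}

\begin{eg}
Let $S$ be a general Halphen surface of index two. Take a smooth elliptic curve $\Delta\in|-2K_S|$ and a connected \'etale double cover of it. The resulting conic bundle is rationally connected, has $b_2=11$, and has no odd cohomology. It fails (S) by Proposition~\ref{prop:block}. So ``big'' cannot be replaced by ``nef'' in Theorem~\ref{thm:mfs}(b).
\end{eg}

\section{Exceptional objects on Mori fibre spaces}

We shall twice use the following consequence of adjunction. If a threefold $W$ is a Weierstrass fibration over a smooth surface $S$, with fundamental line bundle $L$, then
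\begin{equation}\label{eq:weier}
\eu(W)=-12\,L\cdot(K_S+6L)\equiv0\pmod{12}.
\end{equation}

\begin{prop}\label{prop:dp}
A smooth Mori fibre space $Y\to\PP^1$ with $b_3(Y)=0$ is rational and satisfies \textup{(E)}.
\end{prop}

\begin{proof}
By \cite[Theorem 3.5]{Mo}, all fibres are integral Gorenstein del Pezzo surfaces of some degree $d\neq7$. If $d=9$ or $8$, then $Y$ is a $\PP^2$-bundle or a quadric bundle. It is rational by Tsen's theorem, and Lemma~\ref{lem:mut} applies. For $d\leq6$ the anticanonical rings of all fibres have the usual form \cite{HW,Re}. In particular $-K_Y$ is relatively very ample for $d\geq3$.

\emph{Degree $d\leq4$.} We have $\eu(Y)=6$. Let $V$ be the direct image of $\Oo(-K_Y)$ and let $e=\deg V$. Let $H$ and $F$ be the tautological and fibre classes of $\PP(V)$. Adjunction gives:
\begin{center}
\begin{tabular}{c|l|l}
$d$&$Y$&$\eu(Y)$\\\hline
4&intersection of divisors $2H+bF$ and $2H+b'F$&$16-4(4e+5b+5b')$\\
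3&divisor $3H+bF$&$18-8(3e+4b)$\\
2&double cover branched along $4H+2bF$&$20-18(2e+3b)$
\end{tabular}
\end{center}
None of these numbers can be $6$. If $d=1$, blow up the base section of the relative anticanonical system. The result is a Weierstrass fibration over $\PP(V)$ with $\eu=8$, contradicting \eqref{eq:weier}.

\emph{Degree $5$ or $6$.} The generic fibre has a point over $\CC(\PP^1)$, so it is rational over that field. Hence there is a section $\sigma$ whose general point lies on no line of its fibre. Since $Y$ is smooth, $\sigma$ meets every fibre at a smooth point. Let $W$ be the blow-up of $\sigma$, with exceptional divisor $E$.

The relative anticanonical map of $W$ is the projection from $\sigma$. Its scheme-theoretic fibres lie in lines. It contracts exactly the lines in fibres which meet $\sigma$, and $E$ has degree $1$ on each of them. They are finite in number, since no fibre is a cone with vertex at a smooth point. As $\rho(W/\PP^1)=2$, they span one ray. Let $W^+$ be their flop, with $W^+=W$ if there are none.

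The divisor $E^+$ is negative on one extremal ray of $W^+/\PP^1$. Being effective, it is not negative on the other. This other ray is $K$-negative; let $W^+\to P$ be its contraction. It is not small, by \cite{Mo}, and the fibres over $\PP^1$ are irreducible. So it is not an isomorphism on the generic fibre.

That fibre is a del Pezzo surface of degree $d-1$ and Picard number two. Its extremal ray other than $E$ is spanned by the disjoint $(-1)$-curves meeting $E$. For $d=5$ there are five of them, and they contract to $\PP^2$. For $d=6$ there are three, and they contract to a quadric. In both cases $E$ becomes the conic through the resulting points.

By \cite{Mo}, it follows that $P$ is smooth and that $W^+$ is its blow-up along a smooth curve. Also $P\to\PP^1$ is a Mori fibre space of degree $9$ or $8$, so $Y$ is rational. Moreover $E^+=-K_{W^+}-h$ up to a multiple of the fibre. By Lemmas~\ref{lem:mut} and~\ref{lem:flop}, the subcategory $\langle\Bb,\Bb(E)\rangle^\perp$ of $\Dd(W)$ has a full exceptional collection. Finally,
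$$\langle\Bb,\Bb(E)\rangle=\langle\Bb\otimes\Oo_E(E),\Bb\rangle,\qquad\Dd(W)=\langle\Bb\otimes\Oo_E(E),\Dd(Y)\rangle.$$
So this subcategory is $\Bb^\perp\subset\Dd(Y)$, and $Y$ satisfies (E).
\end{proof}

For a standard conic bundle $\pi:Y\to S$, put $\Aa_Y=(\pi^*\Dd(S))^\perp$. If $S$ is rational, a full exceptional collection of $\Aa_Y$ gives one of $\Dd(Y)$.

\begin{lemma}\label{lem:morita}
Up to equivalence, $\Aa_Y$ depends only on $S$ and on the generic fibre.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.2]{Ku1}, $\Aa_Y\cong\Dd(S,\Lambda)$, where $\Lambda$ is the even Clifford algebra. It is a locally free order in the quaternion algebra $\alpha$. It is maximal at the generic points of $\Delta$, since the covers do not split, and hence it is maximal.

By \eqref{eq:local}, each completed stalk of $\Lambda$ is a matrix algebra over $\CC[[x,y]]$, a power series ring over a hereditary $\CC[[x]]$-order, or $\CC\langle\!\langle i,j\rangle\!\rangle/(ij+ji)$. These have global dimension two. So $\Oo_S$-locally free $\Lambda$-modules are locally projective.

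Given two such orders $\Lambda$ and $\Lambda'$, the reflexive hull of $\Lambda\Lambda'$ is thus locally projective over both. By maximality, each order is its endomorphism algebra over the other. It is therefore a Morita bimodule.
\end{proof}

\begin{lemma}\label{lem:link}
Let $S\to S'$ be the blow-up of a point $p$. Let $Y\to S$ and $Y'\to S'$ be standard conic bundles with the same generic fibre. If $\Aa_{Y'}$ has a full exceptional collection, so does $\Aa_Y$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset S$ be the exceptional curve. Let $\ell\cong\PP^1$ be a reduced component of the fibre over $p$. Let $W$ be the blow-up of $Y'$ along $\ell$, with exceptional divisor $E$. If the fibre is smooth, $W^+=W$ is a conic bundle over $S$.

Otherwise use \eqref{eq:local}. Put $x=ex_1$ and $y=ey_1$, and put $u=eu_1$, respectively $w=ew_1$. In these homogeneous coordinates $E=\{e=0\}$, and $W$ is
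$$u_1v=x_1w^2,\qquad\text{respectively}\qquad ew_1^2=x_1u^2+y_1v^2.$$
The same equation defines a conic bundle $W^+$ over $S$. The only difference is that $W$ contains the curve $C=\{x_1=y_1=0\}$, whereas $W^+$ contains $\{v=w=e=0\}$, respectively $\{u=v=e=0\}$.

Near these curves set $u_1=1$ and eliminate $v$, respectively set $w_1=1$ and eliminate $e$. The remaining coordinates $(w,e,x_1,y_1)$, respectively $(u,v,x_1,y_1)$, have weights $(1,1,-1,-1)$. In both cases $e$ has weight $1$. So $W^+$ is the Atiyah flop of $C$, and $E\cdot C=1$. The flopping contraction is the anticanonical map over $S'$. In every case $W^+\to S$ has relative Picard number one, and $E^+$ is the pull-back of $\Gamma$.

Let $\Tt\subset\Dd(W)$ be generated by $\Oo(E)$ and the pull-back of $\Dd(S')$. Lemma~\ref{lem:flop} carries $\Tt$ to the pull-back of $\Dd(S)$. Hence $\Tt^\perp\cong\Aa_{W^+}\cong\Aa_Y$, by Lemma~\ref{lem:morita}. The blow-up formula reads
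$$\Dd(W)=\langle\Oo_E(E)\otimes\Oo_\ell(-1),\ \Oo_E(E),\ \Aa_{Y'},\ \Dd(S')\rangle.$$
The second and fourth components generate $\Tt$. After mutating the third through the second, we see that $\Tt^\perp$ decomposes into an exceptional object and a copy of $\Aa_{Y'}$.
\end{proof}

\begin{prop}\label{prop:cb}
Let $Y\to S$ be a standard conic bundle over a rational surface, with $b_3(Y)=0$. Suppose that the process of Lemma~\ref{lem:base} ends in \textup{(P)} or \textup{(F)}. Then $Y$ is rational and satisfies \textup{(E)}.
\end{prop}

\begin{proof}
We show that $Y$ is rational and that $\Aa_Y$ has a full exceptional collection. By Lemma~\ref{lem:link} we may assume that $Y$ itself is of type (P) or (F). By Lemma~\ref{lem:morita} we may replace it by any standard conic bundle over $S$ with the same class $\alpha$. If $\Delta=0$, then $Y$ is a projective bundle and we are done. Assume $\Delta\neq0$.

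\emph{Type \textup{(P)}.} By \eqref{eq:b3}, $\Delta$ is a cubic. We claim that $\alpha$ comes from a net of conics. For smooth $\Delta$ this is the classical symmetric determinantal representation attached to an \'etale double cover \cite[Chapter VI]{Be}. A singular $\Delta$ is a triangle, a conic with a secant line, or an irreducible nodal cubic. Each is projectively unique and has a unique system of covers. They are realized by
$$x(u^2+2cvw)+y(v^2+2c'uw)+zw^2=0,\qquad(c,c')=(0,0),\ (1,0),\ (1,1).$$

The net has no base point, since $\alpha\neq0$. So we may take $Y\subset S\times\PP^2$ of bidegree $(1,2)$, a $\PP^1$-bundle over the second factor. It is rational and has the full exceptional collection
$$\Oo(-1,-1),\ \Oo(-1,0),\ \Oo(-1,1),\ \Oo,\ \Oo(0,1),\ \Oo(0,2).$$
As $-K_Y=(2,1)$, the first bundle becomes $\Oo(1,0)$ when moved to the right end. Now $\Oo(-1,0),\Oo,\Oo(1,0)$ generate $\pi^*\Dd(S)$. Mutating the other three objects to the left gives a collection for $\Aa_Y$.

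\emph{Type \textup{(F)}.} Write $S=\PP(M)\to\PP^1$ and $\mathsf K=\CC(\PP^1)$. Since $\operatorname{Br}\mathsf K=0$, Faddeev's exact sequence shows that $\alpha$ is determined by its residues on the generic ruling, and that the product of their norms is a square. This excludes $\Delta\cdot f\leq1$.

Suppose $\Delta=3\sigma+bf$, where $\sigma^2=-n$. Then \eqref{eq:b3} gives $2b=3(n+1)$, so $(K_S+\Delta)\cdot\sigma=-(n+1)/2<0$. Hence $\sigma\not\subset\Delta$, and $0\leq\Delta\cdot\sigma=3(1-n)/2$. Since $n$ is odd, $n=1$ and $\sigma$ is disjoint from $\Delta$. Contracting $\sigma$ brings us back to type (P).

There remains $\Delta\cdot f=2$. Let $F$ be a binary quadratic form on $M_{\mathsf K}$ defining $\Delta$. By the norm condition and Hilbert 90, the residue of $\alpha$ is represented by some $a\in\mathsf K^*$. So the generic fibre of $\pi$ is the conic $u^2-av^2=Fw^2$. Consider the form
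$$\varphi=u^2-av^2-F\qquad\text{on }\mathsf K^2\oplus M_{\mathsf K}.$$
We choose a lattice in this space at each point $t\in\PP^1$. By Tsen's theorem, $u^2-av^2$ is isometric to each of its non-zero multiples. So, after rescaling $\varphi$ and changing $u,v$, we may assume that $a$ has order $0$ or $1$ at $t$, and that $F$ is an equation of $\Delta$ near the ruling over $t$.

If $a$ is a unit, this ruling is not in $\Delta$, and the covers are unramified over $t$. So $\Delta$ is smooth there, and $\disc F$ has order at most $1$. Take the lattice $\Oo_t^2\oplus M_t$.

If $a$ has order $1$, then $F=l^2+aG$ for integral forms $l$ and $G$. Indeed, either the ruling lies in $\Delta$ and we take $l=0$, or the residue of $\alpha$ along the ruling, which is $F$ modulo $a$, is trivial. Since $\Delta$ is nodal, $\disc F$ has order at most $2$. Substitute $u=l+au'$, and take the lattice on which $u'$, $v$ and the coordinates of $M_t$ are integral. The form
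$$\varphi/a=au'^2+2u'l-v^2-G$$
is integral, and its discriminant $(\disc F)/a$ has order at most $1$.

These lattices can be chosen to agree with a fixed one almost everywhere. They define a rank four bundle with a surjection onto $M$, and a quadric bundle $P\to\PP^1$ with smooth total space. The kernel of the surjection cuts out a curve $Z\subset P$. It is locally $u^2=av^2$ or $au'^2=v^2$, so it is smooth.

Let $W$ be the blow-up of $P$ along $Z$; it is rational. Projection to $\PP(M)$ makes $W$ a flat conic bundle with discriminant $\Delta$ and class $\alpha$. It is standard because $\alpha$ ramifies along every component of $\Delta$. So $b_3(W)=0$ by \eqref{eq:b3}. The relative hyperplane class of $\PP(M)$ pulls back to $L=-K_W-h$, up to a multiple of the fibre. Hence $\Aa_W=\langle\Bb,\Bb(L)\rangle^\perp$, and Lemma~\ref{lem:mut} concludes.
\end{proof}

\section{Proofs of the main results}

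\begin{proof}[Proof of Theorem~\ref{thm:mfs}]
If $b_3(X)=0$, then $b_3(Y)=0$, and all curves blown up between $Y$ and $X$ are rational. In that case (E) passes from $Y$ to $X$.

(a) By Lemma~\ref{lem:blocks}, (R) implies (S). Assume (S). Then $b_3(X)=0$, and $X$ is rationally connected, so $B$ is rational. It suffices to show that $Y$ is rational and satisfies (E). If $B$ is a point, $Y$ is one of $\PP^3,Q^3,V_5,V_{22}$. If $B=\PP^1$, apply Proposition~\ref{prop:dp}. If $B$ is a surface, apply Lemma~\ref{lem:base}. By Lemma~\ref{lem:blocks}, no threefold birational to $X$ has a block of dimension $\geq3$. So Proposition~\ref{prop:block} excludes (N), and Proposition~\ref{prop:cb} applies.

(b) Property (E) implies $b_1=b_3=0$. Conversely, assume $b_1(X)=b_3(X)=0$. Then $B$ is rational. The argument in (a) shows that $Y$ is rational, with (N) now excluded by the last claim of Lemma~\ref{lem:base}. So (R) holds, and (a) gives the rest.
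\end{proof}

\begin{proof}[Proof of the Corollary]
(i) Fano type is preserved by flops and by contractions \cite{FG}. So if $B$ is a surface, it is rational with $-K_B$ big, and Theorem~\ref{thm:mfs}(b) applies. It also applies to any threefold obtained by further blow-ups and flops.

(ii) A Fano threefold with $b_2\geq2$ is a standard conic bundle or the blow-up of a Fano threefold along a smooth curve \cite{MM}. So (i) applies.

(iii) Let $X\to X'$ be a birational $K$-negative extremal contraction, with exceptional divisor $E$. By \cite{Mo} it is a smooth blow-down, because in the other cases $K_X^2\cdot E\leq2$. If its centre is a curve $C$ of genus $g$, then $-K_{X'}\cdot C=K_X^2\cdot E+2g-2>0$. It follows that $X'$ is weak Fano. The pull-back of $-K_{X'}$ is $-K_X$ plus a positive multiple of $E$, and both are nef. So $K^2\cdot D$ does not decrease for $D\neq E$. By induction $X$ reduces to a smooth Mori fibre space, and (i) applies.
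\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b2}]
Each of the three properties implies that $b_3(X)=0$ and that $X$ is rationally connected. For (E) the latter is \cite[Proposition B.5]{LZZ}. By the next lemma, Theorem~\ref{thm:mfs}(b) applies.
\end{proof}

\begin{lemma}
A rationally connected threefold $X$ with $b_2\leq2$ and $b_3=0$ reduces to a smooth Mori fibre space over a point, $\PP^1$ or $\PP^2$.
\end{lemma}

\begin{proof}
Fano threefolds reduce to smooth Mori fibre spaces by \cite{MM}. So assume that $X$ is not Fano. Then $b_2=2$ and $\eu(X)=6$. Let $f:X\to Y$ be the $K$-negative extremal contraction. We are done if it is of fibre type or a smooth blow-down. Otherwise, by \cite{Mo}, $f$ contracts a divisor $E$ to the only singular point $o$ of a $\mathbb Q$-factorial terminal Fano threefold $Y$ of Picard number one. The divisor $E$ is a quadric, or a plane with normal bundle $\Oo(-2)$.

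\emph{Step 1: $E$ is not a quadric.} Otherwise $o$ is of type $A_1$ with $\eu(E)=4$, or of type $A_2$ with $\eu(E)=3$. By \cite{Na,JR}, $Y$ deforms to a smooth Fano threefold $Y_t$ of Picard number one. If $\mu$ is the Milnor number of $o$, then $\eu(Y_t)=7-\eu(E)-\mu=2$. Thus $b_3(Y_t)=2$, a value which does not occur in Iskovskikh's classification.

\emph{Step 2: the index.} Now $o$ is of type $\frac12(1,1,1)$. Put $H=-K_X$ and $A=-K_Y$. Then
$$f^*(2A)=2H+E,\qquad H^2E=1,\qquad HE^2=-2,\qquad E^3=4.$$
Write $2A=mL$, where $L$ generates $\Pic Y$. Since $E^3=4$, the class $E$ is not divisible by $2$, so $m$ is odd.

Sano \cite{San} classified terminal Fano threefolds of Gorenstein index two with $m>2$. They are $\PP(1,1,1,2)$ and the hypersurfaces
$$Y_3\subset\PP(1,1,1,1,2),\qquad Y_4\subset\PP(1,1,1,2,2),\qquad Y_6\subset\PP(1,1,2,2,3).$$
The baskets of the last two have two and three points. In the first two cases $X$ is Fano (families 2-36 and 2-28). Hence $m=1$.

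It follows that $\Pic X=\ZZ H\oplus\ZZ E$, and that $A$ generates the class group of $Y$. Put $d=H^3=A^3-\frac12$. Riemann--Roch and vanishing give $h^0(A)=h^0(H)=d/2+3$. So $d$ is even and $d\geq0$.

\emph{Step 3: $d\neq0$.} Suppose $d=0$, and view $Y$ as an orbifold. All members of the net $|A|$ are prime divisors. Any two meet in a Cohen--Macaulay curve of $A$-degree $\frac12$. This curve is integral, because $2A$ is Cartier. By the Koszul complex and $H^1(Y,-A)=0$, a third independent member does not contain it.

So the base scheme of the net is finite of degree $\frac12$: it is the reduced orbifold point $o$. Therefore $|H|$ defines a morphism $X\to\PP^2$ with section $E$, whose fibres are integral curves of arithmetic genus one. This is a Weierstrass fibration with $\eu=6$, contradicting \eqref{eq:weier}.

\emph{Step 4: the second ray.} Now $h^0(-K_Y)\geq4$, and $-2K_Y$ generates $\Pic Y$. Under these hypotheses, Takagi's main theorem \cite{Ta} says that the blow-up $X$ of the half-point is weak Fano. Its second ray is thus $K$-trivial. Let $\psi:X\to\overline X$ be its contraction.

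Suppose that $\psi$ contracts a divisor $D$. From $H^2D=0$ we get $D=a(H-dE)$ for an integer $a>0$. Since $HD^2\neq0$, the image of $D$ is a curve, along which $\overline X$ generically has Du Val singularities. A component $\Gamma$ of a general fibre satisfies $-2\leq D\cdot\Gamma=-ad\,(E\cdot\Gamma)<0$. Hence
\begin{equation}\label{eq:div}
d=2,\qquad H=D+2E,\qquad E\cdot\Gamma=1.
\end{equation}

Suppose instead that $\psi$ is small. Its flop $X^+$ is not Fano and has a $K$-negative extremal contraction. If this is of fibre type or a smooth blow-down, we are done. Otherwise Steps 1 and 2 apply to $X^+$. The contracted divisor is a plane $D^+$, and $H,D^+$ is a basis of $\Pic X^+$. Its transform $D$ on $X$ is not $E$, since $E^+$ is already negative on the flopped ray. So $D=aH\pm E$ with $a>0$, and $H^2D=1$ gives
\begin{equation}\label{eq:small}
d=2,\qquad H=D+E.
\end{equation}

\emph{Step 5: \eqref{eq:div} and \eqref{eq:small} are impossible.} In both cases $h^0(H-E)=1$. In \eqref{eq:div} this holds because $(H-E)\cdot\Gamma<0$, so that $D$ is a fixed component. As $h^0(H)=4$, the system $|H|$ cuts out all lines on $E$. In case \eqref{eq:small} it does the same on $D^+$, by symmetry. The image in $\overline X$ of the member $D+2E$, respectively $D+E$, is covered by the images of these planes. Hence $|H|$ has no base points.

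Since $H^1(X,2H)=0$, some section of $2A$ does not vanish at $o$. Together with a basis of $H^0(A)$, it defines a finite morphism $Y\to\PP(1,1,1,1,2)$. We have $A^3=\frac52$, and the image is not a hyperplane. So the morphism is birational onto a quintic. By adjunction its conductor is trivial, so it is an isomorphism onto the quintic.

This quintic is quasi-smooth, because its only singularity is $\frac12(1,1,1)$. Its Hodge number $h^{2,1}$ is the dimension of the degree four part of its Jacobian ring, which is $46-8=38$. This contradicts $b_3(X)=0$.
\end{proof}

\end{document}
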